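\documentclass[a4paper,reqno]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[colorlinks=true]{hyperref}
\setlist[enumerate]{label=\normalfont(\arabic*),itemsep=0pt}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Question}[Thm]{Question}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rmk}[Thm]{Remark}
\newtheorem{Ex}[Thm]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\Sch}{\mathbf{Sch}}
\newcommand{\Geom}{\mathbf{Geom}}
\newcommand{\N}{\mathbf N}
\newcommand{\Z}{\mathbf Z}
\newcommand{\F}{\mathbf F}
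\newcommand{\A}{\mathbf A}
\newcommand{\Ga}{\mathbf G_a}
\newcommand{\Gf}{\mathbf G_a^\flat}
\newcommand{\OO}{\mathcal O}
\newcommand{\mm}{\mathfrak m}
\newcommand{\perf}{\mathrm{perf}}

\title{\textsc{\textbf{Morphisms of categories of schemes}}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
We classify the functors $\Sch_T \to \Sch_S$ that preserve finite limits and fpqc coverings, for $T$ arbitrary and $S$ locally Noetherian. Apart from base change, the only ones are given by tilting. This holds if there is no measurable cardinal, a hypothesis that we show to be necessary, and it holds unconditionally for functors that preserve products. For arbitrary $S$ and $T$, we prove that the functors preserving limits, canonical coverings, and exponentials correspond exactly to the morphisms $S \to T$. This extends the theorem of van Dobben de Bruyn from equivalences to non-invertible functors.
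\end{abstract}

\section*{Introduction}
Let $S$ and $T$ be schemes, and let $\tau$ be either the fpqc topology or the canonical topology. Write $\Geom_\tau(\Sch_T,\Sch_S)$ for the groupoid of functors $F \colon \Sch_T \to \Sch_S$ that preserve finite limits and $\tau$-coverings, i.e.\ the morphisms of big sites. We call $F$ \emph{geometric} if it belongs to this groupoid for at least one of the two choices of $\tau$. The canonical topology depends only on the category, so every equivalence is geometric.

Base change along a morphism $S \to T$ is geometric, but there are other examples. The perfection $X \mapsto X_\perf$ is a geometric endofunctor of $\Sch_{\F_p}$, and $X \mapsto W_n(X_\perf)$ is a geometric functor from $\Sch_{\F_p}$ to $\Sch_{\Z/p^n}$. These functors have a common description. Call a ring scheme $L$ over $S$ a \emph{line} if it is \'etale locally isomorphic to $\Ga \colon C \mapsto C$, or to the tilt
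\[
\Gf \colon C \longmapsto C^\flat = \varprojlim_{c \mapsto c^p} C/p
\]
over a base on which $p$ is nilpotent. For an $S$-scheme $Y$, let $Y^L$ be the space $|Y|$ with the sheaf of rings $U \mapsto L(U)$. A morphism of locally ringed spaces $f \colon S^L \to T$ defines a functor $F_{L,f} \colon \Sch_T \to \Sch_S$ by
\[
\Hom_S(Y,F_{L,f}(X)) = \Hom_T(Y^L,X).
\]
For $L = \Ga$ this is the base change $f^*$. We prove that there are no further geometric functors, under the following condition:
\begin{itemize}
\item[$(*)$] either there is no measurable cardinal, or $F$ preserves the products $\A^I_T = \prod_I \A^1_T$ for all sets $I$.
\end{itemize}
The first alternative is consistent with ZFC, and it is true in the smallest uncountable Grothendieck universe.

\begin{thm}\label{Thm main}
Let $S$ be a locally Noetherian scheme and let $T$ be any scheme. Every geometric functor $\Sch_T \to \Sch_S$ satisfying $(*)$ is isomorphic to some $F_{L,f}$. Conversely, each $F_{L,f}$ preserves finite limits and fpqc coverings and satisfies $(*)$. Isomorphisms between these functors correspond bijectively to isomorphisms of pairs $(L,f)$.
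\end{thm}

Thus, if there is no measurable cardinal, then $\Geom_{\mathrm{fpqc}}(\Sch_T,\Sch_S)$ is the groupoid of $S$-points of the formal stack
\begin{equation}\label{Eq moduli}
T \ \amalg\ \coprod_p\ \big[\Spf W\big((T_{\F_p})_\perf\big)\big/\varphi^{\Z}\big],
\end{equation}
where $\varphi$ is the Frobenius. Tilting, Witt vectors, and the quotient by Frobenius are all forced by the preservation of limits and coverings. Here are two consequences.

\begin{cor}\label{Cor Hom}
Assume that there is no measurable cardinal. Let $S$ be a locally Noetherian scheme with no connected component on which a prime number is locally nilpotent, for example one that is flat over $\Z$. Then for every $T$ and for both choices of $\tau$, the functor
\[
\Hom(S,T) \to \Geom_\tau(\Sch_T,\Sch_S), \qquad f \mapsto f^*
\]
is an equivalence.
\end{cor}

\begin{cor}\label{Cor lift}
For $n \geq 2$, the only geometric functor $\Sch_{\F_p} \to \Sch_{\Z/p^n}$ satisfying $(*)$ is $X \mapsto W_n(X_\perf)$. There is none from $\Sch_{\F_p}$ to $\Sch_{\Z_p}$.
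\end{cor}

Theorem \ref{Thm main} is false for general $S$ (Example \ref{Ex profinite}). However, base change functors can be recognised over every base. Recall that an object $Y$ is \emph{exponentiable} if for every $X$ the functor $\Hom(- \times Y,X)$ is represented by an object $X^Y$. We say that $F$ \emph{preserves exponentials} if for all such $Y$, the object $FY$ is exponentiable and the natural maps $F(X^Y) \to (FX)^{FY}$ are isomorphisms.

\begin{thm}\label{Thm arbitrary}
Let $S$ and $T$ be arbitrary schemes, and let $F \colon \Sch_T \to \Sch_S$ be a geometric functor satisfying $(*)$. The following are equivalent:
\begin{enumerate}
\item $F \cong f^*$ for a morphism $f \colon S \to T$;
\item $F$ preserves the property of being locally of finite presentation over the base;
\item $F$ preserves exponentials.
\end{enumerate}
In this case $f$ and the isomorphism $F \cong f^*$ are unique.
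\end{thm}

In particular, $\Hom(S,T)$ is equivalent to the groupoid of functors $\Sch_T \to \Sch_S$ that preserve limits, canonical coverings, and exponentials. This statement refers only to the two abstract categories, and it needs no set-theoretic hypothesis.

Every equivalence has these three properties, so Theorem \ref{Thm arbitrary} contains the theorem of van Dobben de Bruyn \cite[Thm.~1]{vDdB} that equivalences $\Sch_T \to \Sch_S$ come from unique isomorphisms $S \to T$. That theorem followed work of Mochizuki \cite{Moch} on schemes of finite type over a locally Noetherian base. Yuji \cite{Yuji} has since treated categories of reduced schemes. These results concern equivalences only. In the language of anabelian geometry they are Isom-forms, and ours are Hom-forms. For small \'etale topoi, a Hom-form was proven by Carlson, Haine, and Wolf \cite{CHW}.

Finally, condition $(*)$ cannot be omitted.

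\begin{thm}\label{Thm measurable}
The following are equivalent:
\begin{enumerate}
\item every functor $\Sch \to \Sch$ preserving finite limits and fpqc coverings is isomorphic to the identity;
\item there is no measurable cardinal.
\end{enumerate}
\end{thm}

This is an analogue for schemes of the theorem of Trnkov\'a \cite{Trn} and Blass \cite{Blass} on exact endofunctors of the category of sets.

\subsection*{Strategy of proof}
A non-invertible functor need not respect categorical characterisations of points, opens, or modules, so the method of \cite{vDdB} is not available. We study the ring scheme $L = F(\A^1_T)$ instead. At the outset it is not known to be flat, separated, or quasi-compact.

Over an algebraically closed field, a covering with very many coordinates shows that $L$ is connected, and the coverings $u \mapsto u^n$ then force it to be $\Ga$ or $\Gf$ (Section \ref{Sec fibres}). A slenderness argument shows that $F$ preserves the products $\A^I_T$, and that $L$ is affine over any base (Section \ref{Sec products}). If $L$ is a line, this determines $F$ (Section \ref{Sec reconstruction}).

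It remains to prove that $L$ is a line. We do so over nilpotent thickenings and in the finitely presented case in Section \ref{Sec deformations}, and over Noetherian bases in Section \ref{Sec Noetherian}. The main difficulty in the last case is that $\OO(L)$ might contain a divisible torsion module, which is invisible on all fibres and all Artinian quotients of the base.

Several ingredients are known. The correspondence between left exact functors and ring objects goes back to Hakim \cite{Hakim}, and the construction of $F_{L,f}$ is a case of the `transmutation' of Drinfeld and Bhatt \cite{Drinfeld,Bhatt}. Lahoti and Manam \cite{LM} study the ring stacks arising from particular cohomology theories in this way. Ring schemes over fields were studied by Greenberg \cite{Greenberg} and Carlson \cite{Carlson}. For flat deformations of $\Ga$ and $\Gf$, see Mondal \cite{Mondal}. The passage from countable to non-measurable products follows the proof of the \L o\'s--Eda theorem \cite[Ch.~III]{EM}.

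\subsection*{Notation and conventions}
Rings and ring schemes are commutative and unital. We work in a fixed universe, and `no measurable cardinal' refers to that universe. It means that every ultrafilter closed under countable intersections is principal. An affine base is often denoted by its ring.

An \emph{fpqc covering} is a family of morphisms that can be refined by an fpqc covering in the sense of \cite{Stacks}. A \emph{canonical covering}, or simply a \emph{covering}, is a universally effective epimorphic family. Every fpqc covering is a covering \cite[Tag 023Q]{Stacks}. Hence a geometric functor of either kind takes fpqc coverings to coverings.

We use three formal properties of coverings, also after base change. They are jointly surjective, as one sees by restricting to a residue field. Pullback of functions along them is injective, and compatible functions glue, because $\A^1$ is a sheaf.

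\section{Lines}\label{Sec lines}
Let $A$ be a ring in which $p$ is nilpotent, and let $C$ be an $A$-algebra. Recall that reduction modulo $p$ gives a multiplicative bijection $\varprojlim_{c \mapsto c^p} C \to C^\flat$, and that $C^\flat \to (C/\mathfrak a)^\flat$ is bijective for every nilpotent ideal $\mathfrak a$; cf.\ \cite[\S3]{Scholze}. In particular $\Gf$ is represented by $A[x^{1/p^\infty}]$. Modulo $p$, each function $x^{1/p^m}$ is a ring homomorphism $\Gf \to \Ga$.

\begin{Def}
A \emph{split line} over $A$ is one of the ring schemes $G = \Ga$ and $G = \Gf$. We write $G = \Spec A[\Gamma]$, where $\Gamma = \N$ or $\Gamma = \N[1/p]$ respectively. Multiplication is given by $x^d \mapsto x^d \otimes x^d$ for $d \in \Gamma$.
\end{Def}

A \emph{character} of a ring scheme is a function $g$ with $g(1) = 1$ and $g(uv) = g(u)g(v)$. Every character of a split line is, locally on the base, a monomial $x^d$. An action of the multiplicative monoid $G$ on an affine $A$-scheme is the same as a $\Gamma$-grading of its coordinate ring.

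\begin{Lemma}\label{Lem automorphisms}
Let $L$ be an affine ring scheme over $A$, and let $\omega$ be the conormal module of its zero section.
\begin{enumerate}
\item If $\omega$ is invertible, there is a canonical ring homomorphism $\lambda \colon L \to \Ga$. It commutes with base change, and it is the identity if $L = \Ga$.
\item The automorphism sheaf of the ring scheme $\Ga$ is trivial. That of $\Gf$ is the constant sheaf $\varphi^\Z$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The kernel of $L(C[\varepsilon]) \to L(C)$ is an ideal, and it is the invertible $C$-module $\Hom_A(\omega,C)$. The ring $L(C)$ acts $C$-linearly on it by multiplication. This defines $\lambda$ and proves (1).

An automorphism of $\Ga$ commutes with $\lambda$, so it is trivial. An automorphism of $\Gf$ locally sends $x$ to a monomial $x^d$, and therefore $x^{1/p^m}$ to $x^{d/p^m}$. Invertibility forces $d \in p^\Z$.
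\end{proof}

So if $L$ is a line over $S$, then $S$ is a disjoint union of opens on each of which $L$ is either $\Ga$ or the twist of $\Gf$ by an \'etale $\Z$-torsor. The scheme $L$ is affine over $S$, and its scheme of units $L^\times$ is the open complement of the zero section. It follows that $Y^L$ is a locally ringed space, functorially in $Y$. A germ at $y \in Y$ is invertible if and only if its value in $L(\kappa(y))$ is nonzero.

\begin{Prop}\label{Prop standard}
Let $L$ be a line over any scheme $S$, and let $f \colon S^L \to T$ be a morphism of locally ringed spaces. For each $T$-scheme $X$, the functor $Y \mapsto \Hom_T(Y^L,X)$ is represented by an $S$-scheme $F_{L,f}(X)$. The functor $F_{L,f}$ preserves open immersions, finite limits, fpqc coverings, and the products $\A^I_T$.
\end{Prop}

\begin{proof}
The functor in question is a Zariski sheaf. Since $|Y^L| = |Y|$, open subschemes of $X$ give open subfunctors, and open covers give open covers. So for representability we may assume $T = \Spec R$ and $X = \Spec B$. The functor is then $Y \mapsto \Hom_R(B,L(Y))$. A presentation of $B$ exhibits it as a fibre of a map $L^I \to L^J$, so it is affine over $S$. We also get $F_{L,f}(\A^I_T) = L^I$. Finite limits are preserved because fibre products of schemes are fibre products of locally ringed spaces.

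For fpqc coverings, it suffices to show that a faithfully flat map $B \to B'$ of $R$-algebras gives a faithfully flat morphism. This is \'etale local on $S$, and clear if $L = \Ga$. So let $L = \Gf$ and $S = \Spec A$ with $p^n = 0$ in $A$. Write $B_0 = (B/p)_\perf$, and similarly for other rings. For a $\Z/p^n$-algebra $C$ we have $\Hom(B,C^\flat) = \Hom(W_n(B_0),C)$. Hence
\begin{equation}\label{Eq Witt}
F_{L,f}(\Spec B) = \Spec\big(A \otimes_{W_n(R_0)} W_n(B_0)\big).
\end{equation}
The map $B_0 \to B'_0$ is a filtered colimit of faithfully flat maps, so it is faithfully flat. It is the reduction modulo $p$ of the map $W_n(B_0) \to W_n(B'_0)$ of flat $\Z/p^n$-algebras, which is therefore faithfully flat as well \cite[Tag 06A5]{Stacks}.
\end{proof}

\begin{Rmk}\label{Rmk moduli}
The pairs $(L,f)$ are the $S$-points of \eqref{Eq moduli}. Indeed, the adjunction used above glues to a bijection between morphisms $Y^{\Gf} \to T$ and morphisms $Y \to \Spf W((T_{\F_p})_\perf)$. Suppose $L$ is the twist of $\Gf$ by a $\Z$-torsor $\widetilde S \to S$. The functor $Y \mapsto \Hom(Y^L,T)$ is an \'etale sheaf, by Proposition \ref{Prop standard} over $\Spec \Z$. So giving $f$ amounts to giving an equivariant morphism $\widetilde S \to \Spf W((T_{\F_p})_\perf)$. Nontrivial twists do occur, for instance when $S$ is a nodal cubic over $\overline{\F}_p$.
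\end{Rmk}

\section{Geometric fibres}\label{Sec fibres}
In Sections \ref{Sec fibres}--\ref{Sec Noetherian}, we fix a geometric functor $F \colon \Sch_T \to \Sch_S$ satisfying $(*)$. These hypotheses are stable under composition with base change along any morphism $S' \to S$, and we will make such base changes freely.

For a scheme $X$ over $\Z$, we abbreviate $F(X_T)$ to $F(X)$. Put $L = F(\A^1)$ and $L_I = F(\A^I)$ for a set $I$. These are ring schemes over $S$, and the diagonal makes $L_I$ an $L$-algebra. If $B$ is a finitely generated ring, then preservation of finite limits gives
\begin{equation}\label{Eq points}
\Hom_S(Y,F(\Spec B)) = \Hom(B,L(Y)).
\end{equation}

\begin{Lemma}\label{Lem coverings}
\leavevmode
\begin{enumerate}
\item For every set $I$ there are a covering $S_I \to S$ and elements $(t_i)_{i \in I}$ of $L(S_I)$ such that $t_i - t_j$ is invertible for $i \neq j$. If $I$ is finite and $S$ and $L$ are affine, we can take $S_I$ affine.
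\item The power maps $[n] \colon L_I \to L_I$, $u \mapsto u^n$, are coverings for $n \geq 1$.
\item Let $\Spec \Omega \to S$ be a point with values in a field. Then $0 \neq 1$ in $L(\Omega)$, and for each $u \in L(\Omega)$, one of $u$ and $1-u$ is invertible over an extension of $\Omega$.
\end{enumerate}
\end{Lemma}

\begin{proof}
For (1) and (2), apply $F$ to the faithfully flat morphisms
\[
\Spec \Z[t_i,(t_i-t_j)^{-1} : i \neq j] \to \Spec \Z \qquad\text{and}\qquad [n] \colon \A^I \to \A^I.
\]
For (3), note that $F(\varnothing) = \varnothing$ because the empty family covers $\varnothing$. Now apply $F$ to the empty equaliser of $0, 1 \colon \Spec \Z \to \A^1$, and to the covering $\A^1 = D(x) \cup D(1-x)$.
\end{proof}

Part (1) of the next lemma is essentially due to Greenberg \cite{Greenberg}.

\begin{Lemma}\label{Lem algebraic rings}
Let $R$ be a connected ring scheme of finite type over an algebraically closed field $k$.
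\begin{enumerate}
\item If $R$ is smooth, then the ring $R(k)$ has length at most $\dim R$. If moreover $R(k)$ is reduced, then $R$ is a product of copies of $\Ga$.
\item If all maps $[n] \colon R \to R$ are surjective and schematically dominant, then $R$ is a product of copies of $\Ga$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) A finitely generated ideal of $R(k)$ is the image of a group homomorphism $R^n \to R$, so it consists of the points of a closed connected subgroup. Comparing dimensions bounds the length. If $R(k)$ is reduced, it is a finite product of fields. Its idempotents decompose $R$, so we may assume that $R(k)$ is a field.

The algebraic group $(R^\times)_{\mathrm{red}}$ fixes $0$, and its points act faithfully on $\OO_{R,0}/\mm^n$ for large $n$. Hence it is affine. Its orbit $R \setminus \{0\}$ is a quotient of a commutative affine group, so it is affine too. This forces $\dim R = 1$. The additive group of $R$ has infinitely many automorphisms, so it is the additive group of $\A^1$. Choose the coordinate in which the unit element is $1$. Multiplication by $r \neq 0$ is a group automorphism, hence linear, and it sends $1$ to $r$. So $R = \Ga$.

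(2) By (1), applied to the subring scheme $R_{\mathrm{red}}$, the ring $R(k)$ is Artinian. Every nilpotent element is the square of a nilpotent element, so $R(k)$ is reduced. Thus $R_{\mathrm{red}} \cong \Ga^d$. In characteristic $0$ we are done by Cartier's theorem.

In characteristic $p$, we have $p = 0$ in $R(k)$, so the maps $[p^e]$ are ring homomorphisms. Let $K$ be the kernel of an iterated relative Frobenius for which $R/K$ is smooth \cite[VII$_{\mathrm A}$, 8.3]{SGA3}. It is an ideal of $R$, and the augmentation ideal $\mathfrak j \subseteq \OO(K)$ is nilpotent. A product vanishes as soon as one factor does, so the $n$-fold comultiplication maps $\mathfrak j$ into $\mathfrak j^{\otimes n}$. Therefore $[n]^*\mathfrak j \subseteq \mathfrak j^n = 0$ for large $n$. So some $[p^e]$ kills $K$ and factors through the reduced scheme $R/K$. Since it is schematically dominant, $R$ is reduced.
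\end{proof}

\begin{Prop}\label{Prop field}
If $S = \Spec k$ with $k$ algebraically closed, then every $L_I$ is affine, and $L$ is a split line.
\end{Prop}

\begin{proof}
We first show that $L$ is connected. Apply Lemma \ref{Lem coverings}(1) to a set of larger cardinality than $|L|$, and take a point of the resulting covering with values in a field $\Omega$. Two of the $t_i \in L(\Omega)$ lie over the same point of $L$. Their difference $u$ is then a unit in the identity component $L^0$. For $v \in L(\Omega')$ with $\Omega' \supseteq \Omega$, multiplication by $vu^{-1}$ preserves the identity component of $L_{\Omega'}$ and sends $u$ to $v$. Hence every point of $L$ lies in $L^0$.

Each geometric point $v$ of $L_I$ lies in the connected set $L \cdot v$, which contains $0$. So $R = L_I$ is connected, and therefore quasi-compact \cite[Tag 0B7R]{Stacks}.

By Perrin's theorem \cite{Perrin}, a quasi-compact group scheme over a field is a filtered limit of finite type quotient groups, along faithfully flat affine maps. Write $R = \varprojlim G_i$ in this way. We claim that the quotients which are ring schemes are cofinal. Given $i$, the multiplication $R \times R \to R \to G_i$ factors through a biadditive map $G_j \times G_j \to G_i$ for some $j \geq i$. Its left kernel $K \subseteq G_j$ is a closed subgroup scheme, since we are over a field. The preimage of $K$ in $R$ is the largest ideal contained in $\ker(R \to G_i)$. So $G_j/K$ is a quotient ring scheme of $R$ lying over $G_i$, which proves the claim.

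Thus $R = \varprojlim R_\alpha$ for connected quotient ring schemes $R_\alpha$ of finite type. The maps $[n]$ are surjective and schematically dominant on $R$ by Lemma \ref{Lem coverings}(2), hence also on $R_\alpha$. By Lemma \ref{Lem algebraic rings} we get $R_\alpha \cong \Ga^{d_\alpha}$. In particular $R$ is affine.

Now let $R = L$. An idempotent of $R_\alpha(k)$ lifts to a point of $L$ over some field, so it is $0$ or $1$ by Lemma \ref{Lem coverings}(3). Hence $d_\alpha \leq 1$, with equality for large $\alpha$ since $0 \neq 1$. A ring endomorphism of $\Ga$ is an additive monomial. So it is the identity or, in characteristic $p$, a power of Frobenius. Therefore $L \cong \Ga$ if the degrees of the transition maps are bounded, and $L \cong \Gf$ otherwise.
\end{proof}

\begin{Rmk}
Both kinds of coverings in Lemma \ref{Lem coverings}(1) and (2) are needed. For an algebraically closed field $\Omega$, the functor taking $X$ to the constant scheme on $X(\Omega)$ preserves finite limits and fppf coverings. The tangent bundle functor and the Greenberg transforms preserve finite limits and \'etale coverings.
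\end{Rmk}

\section{Infinite products}\label{Sec products}
The projections $\A^I \to \A^1$ give morphisms $L_I \to L$. We prove that they exhibit $L_I$ as a product.

\begin{Lemma}\label{Lem slender}
Assume that $S = \Spec A$, that $L$ is a split line, and that $L_I$ is affine. Then $L_I \to L^I$ is an isomorphism.
\end{Lemma}

\begin{proof}
By $(*)$, we may assume that there is no measurable cardinal. For a function $a \colon I \to \N$, applying $F$ to $t \mapsto (t^{a(i)})_i$ gives a homomorphism of multiplicative monoids $\sigma_a \colon L \to L_I$. Multiplication by $\sigma_a$ defines a $\Gamma$-grading of $\OO(L_I)$. For $g \neq 0$ in this ring, let $\deg_a g$ be the largest degree of a nonzero component of $g$. The gradings commute with each other and $\sigma_{a+b} = \sigma_a\sigma_b$, so
\begin{equation}\label{Eq degree}
\deg_{na+b} g \geq n \deg_a g \qquad\text{for all } n \in \N.
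\end{equation}
We identify a subset $K \subseteq I$ with its characteristic function. Fix $g \neq 0$, and call $K$ \emph{negligible} if $\deg_K g = 0$. Equivalently, $g(\sigma_K(0)u) = g(u)$. The negligible sets form an ideal $\mathscr N$ in the power set $\mathcal P(I)$.

We claim that if $K_1 \supseteq K_2 \supseteq \ldots$ has empty intersection, then some $K_m$ is negligible. If not, choose integers $n_m$ with $n_m \deg_{K_m} g \geq m$. The sum $a = \sum_m n_m K_m$ is finite at each point of $I$. By \eqref{Eq degree} we get $\deg_a g \geq m$ for all $m$, which is absurd.

If $J_1,J_2,\ldots$ are negligible, apply the claim to $K_m = \big(\bigcup_n J_n\big) \setminus (J_1 \cup \ldots \cup J_m)$. This shows that $\mathscr N$ is closed under countable unions. If $J_1,J_2,\ldots$ are disjoint, apply it to $K_m = \bigcup_{n \geq m} J_n$. This shows that some $J_n$ is negligible. Hence the Boolean algebra $\mathcal P(I)/\mathscr N$ is finite.

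For each atom $[J]$, the ultrafilter $\{K : J \setminus K \in \mathscr N\}$ is closed under countable intersections, so it is principal. Thus $J \setminus \{i\}$ is negligible for some $i$. It follows that the complement of a finite set $I_0$ is negligible. Then $g$ is pulled back from $L_{I_0} = L^{I_0}$, and we conclude that $\OO(L^I) \to \OO(L_I)$ is surjective. It is injective because each projection $L_I \to L_{I_0}$ has a section.
\end{proof}

\begin{Prop}\label{Prop affine}
For arbitrary $S$, the schemes $L_I$ are affine over $S$.
\end{Prop}

\begin{proof}
We may assume that $S$ is affine. Choose an uncountable set $J$ of larger cardinality than $|S|$, and put $M = L_{I \times J}$. For $j \in J$, extension by zero gives a morphism $\iota_j \colon L_I \to M$, which has a retraction.

Let $s_0 \in S$, and let $U \subseteq M$ be an affine open containing $0(s_0)$. After shrinking $S$ around $s_0$, we may assume that $U$ contains the zero section. Let $\bar s$ be a geometric point over $s \in S$. By Proposition \ref{Prop field} and Lemma \ref{Lem slender}, we have $M_{\bar s} = L_{\bar s}^{I \times J}$. So $U_{\bar s}$ contains a principal open $D(g) \ni 0$, where $g$ depends on finitely many coordinates. Hence there is a finite set $J_s \subseteq J$ such that $\iota_j$ maps the fibre $(L_I)_s$ into $U$ for all $j \notin J_s$.

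Choose $j \notin \bigcup_s J_s$. Then $\iota_j$ lands in $U$, so $L_I$ is a retract of $U$. A retract of $U$ is the equaliser of two endomorphisms of $U$, so it is affine.
\end{proof}

\begin{Cor}\label{Cor products}
If $L$ is a line, then $L_I \to L^I$ is an isomorphism for every set $I$.
\end{Cor}

\begin{proof}
Apply Proposition \ref{Prop affine}, and then Lemma \ref{Lem slender} \'etale locally on $S$.
\end{proof}

\section{Reconstruction of the functor}\label{Sec reconstruction}
In this section we assume that $L$ is a line. The base $S$ is arbitrary.

\begin{Lemma}\label{Lem open}
The functor $F$ preserves open immersions and open covers.
\end{Lemma}

\begin{proof}
Since coverings are surjective, it suffices to treat an open immersion $U \subseteq X$. We use two observations from \cite[Lemma 3.1]{vDdB}: the open $U$ is the equaliser of $X \rightrightarrows X \amalg_U X$, and every equaliser of schemes is an immersion. So $FU \to FX$ is an immersion.

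If $U$ is the locus $X_a$ where a function $a$ is invertible, then $FU$ is the preimage of $L^\times$ under $F(a) \colon FX \to L$, so it is open. If $X$ is affine, then $U$ is a union of such loci $X_a$. The open subschemes $F(X_a)$ of $FX$ factor through $FU$ and cover it, so again $FU$ is open.

In general, let $Y \subseteq FX$ be an open in which $FU$ is closed. An affine open cover $\{X_i\}$ of $X$ gives a covering $\{Y_i \to Y\}$, where $Y_i = Y \times_{FX} FX_i$. By the affine case, the pullback of $FU$ to each $Y_i$ is an open and closed subscheme. The corresponding idempotents glue to an idempotent $e$ on $Y$. By surjectivity, $FU$ lies in $Y_e$. Its ideal in $Y_e$ vanishes on a covering, so it is zero. Hence $FU = Y_e$.
\end{proof}

\begin{Prop}\label{Prop reconstruction}
There is a morphism $f \colon S^L \to T$ such that $F \cong F_{L,f}$. For any two pairs $(L,f)$ and $(L',f')$, the isomorphisms $F_{L,f} \cong F_{L',f'}$ correspond bijectively to isomorphisms of pairs.
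\end{Prop}

\begin{proof}
Let $X$ be a $T$-scheme. By Lemma \ref{Lem open}, the rule $U \mapsto FU$ takes opens of $X$ to opens of $FX$, and it respects finite intersections and arbitrary unions. As $|X|$ is sober, it is the inverse image along a unique continuous map $|FX| \to |X|$.

The rule $a \mapsto F(a)$ gives ring homomorphisms $\OO_X(U) \to L(FU)$, and $F(a)$ is invertible exactly on $F(U_a)$. We obtain a morphism of locally ringed spaces
\[
\epsilon_X \colon (FX)^L \to X
\]
that is natural in $X$. Put $f = \epsilon_T$. The maps $\epsilon_X$ define a natural transformation $\eta \colon F \to F_{L,f}$.

For an open $U \subseteq X$, the preimage of $F_{L,f}(U)$ under $\eta_X$ is $FU$. Hence the property that $\eta_X$ is an isomorphism passes to opens of $X$, and can be checked on an open cover. It holds for $X = \A^I_T$ by Corollary \ref{Cor products}, and so for $\A^I_{T'}$ when $T' \subseteq T$ is an affine open. Every affine $T'$-scheme is the fibre over $0$ of a morphism $\A^I_{T'} \to \A^J_{T'}$, and both functors preserve fibre products. Thus $\eta$ is an isomorphism.

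If $F = F_{L,f}$, then $F(\A^1_T) = L$ and $\epsilon_X$ is the universal morphism. An isomorphism $\beta \colon F_{L,f} \to F_{L',f'}$ induces an isomorphism of ring schemes $\alpha \colon L \to L'$. By the construction of $\epsilon$, the pair $(\beta_X,\alpha)$ identifies the two universal morphisms to $X$. For $X = T$, this says that $\alpha$ carries $f$ to $f'$. For general $X$, it says that $\beta_X$ is the map induced by $\alpha$.
\end{proof}

\section{Deformations}\label{Sec deformations}
We now turn to proving that $L$ is a line. In this section $S = \Spec A$, and we write $L = \Spec P$, as we may by Proposition \ref{Prop affine}. We do not know yet that $P$ is flat.

\begin{Lemma}\label{Lem nilpotent}
Let $\mathfrak a \subseteq A$ be a nilpotent ideal. Every isomorphism of $L_{A/\mathfrak a}$ with a split line $G$ lifts to an isomorphism $L \cong G$ over $A$.
\end{Lemma}

\begin{proof}
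We first lift it to a morphism of schemes $L \to G$. If $G = \Ga$, choose any lift of the coordinate $x$. If $G = \Gf$, there is a unique lift because $G(P) = G(P/\mathfrak aP)$. The same uniqueness over $P \otimes_A P$ and over $A$ shows that this lift is a ring homomorphism.

In both cases the map $A[\Gamma] \to P$ is surjective, since it is so modulo $\mathfrak a$. Let $g$ be in its kernel. Write $g$ as a polynomial of degree less than $r$ in $y$, where $y = x$ or $y = x^{1/p^m}$. Modulo a nilpotent ideal of $A$, the function $y$ is a ring homomorphism $L \to \Ga$.

By Lemma \ref{Lem coverings}(1), there are an injection $A \to A'$ and points $t_1,\ldots,t_r \in L(A')$ with invertible differences. The elements $y(t_i) \in A'$ then have invertible differences, and they are roots of $g$. The Vandermonde determinant shows that $g = 0$. So $L \to G$ is an isomorphism of schemes, which finishes the case $G = \Gf$.

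If $G = \Ga$, we now know that $\omega$ is invertible. The ring homomorphism $\lambda$ of Lemma \ref{Lem automorphisms} is another lift of $x$, so it is an isomorphism by the argument above.
\end{proof}

\begin{Prop}\label{Prop fp}
If $L$ is of finite presentation over $A$, then $L \cong \Ga$.
\end{Prop}

\begin{proof}
By Proposition \ref{Prop field}, all geometric fibres of $L$ are $\Ga$. By constructibility and passage to the limit \cite[IV, \S\S8--9]{EGA}, $L$ descends to an affine ring scheme of finite type over a finitely generated subring $A_0 \subseteq A$, with geometrically integral fibres of dimension $1$. These geometric fibres are $\Ga$ by Lemma \ref{Lem algebraic rings}(1).

Let $R$ be the restriction of this model to $(A_0)_{\mathrm{red}}$. Its conormal module has constant rank $1$ over a reduced ring, so it is invertible. The homomorphism $\lambda \colon R \to \Ga$ is an isomorphism on all fibres, hence a surjective monomorphism.

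We claim that $\lambda$ becomes an isomorphism over every discrete valuation ring $V$. Let $R' \subseteq R_V$ be the closure of the generic fibre. It is flat and contains the zero section, so its special fibre has dimension $1$. This special fibre must then be the whole special fibre of $R_V$. By the fibrewise criterion, $R' \to \Ga$ is an isomorphism. So the monomorphism $\lambda_V$ has a section, which proves the claim.

By the valuative criterion, $\lambda$ is a proper monomorphism, hence a closed immersion. It is surjective and its target is reduced, so it is an isomorphism. Thus $L$ is $\Ga$ modulo the nilpotent ideal of $A$ generated by the nilradical of $A_0$. Lemma \ref{Lem nilpotent} finishes the proof.
\end{proof}

\section{Noetherian bases}\label{Sec Noetherian}
We begin with a complete local base. The first step produces a split line inside $L$.

\begin{Lemma}\label{Lem algebraisation}
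Let $S = \Spec A$, where $(A,\mm)$ is a complete Noetherian local ring with algebraically closed residue field. Then there are a split line $G$ over $A$ and a closed immersion of ring schemes $\iota \colon G \to L$ that is an isomorphism on all fibres.
\end{Lemma}

\begin{proof}
Write $L = \Spec P$. By Proposition \ref{Prop field} and Lemma \ref{Lem nilpotent}, there are compatible isomorphisms $P/\mm^nP \cong (A/\mm^n)[\Gamma]$ identifying $L_{A/\mm^n}$ with a split line. They give a map
\[
\theta \colon P \to \varprojlim_n\, (A/\mm^n)[\Gamma] \subseteq A^\Gamma, \qquad \theta(g) = \sum_{d \in \Gamma} c_d(g)x^d.
\]
Let $g \in P$, and write $g(uv) = \sum_{i=1}^r a_i(u)b_i(v)$. Comparing coefficients in the second variable, modulo each $\mm^n$, gives
\begin{equation}\label{Eq finite rank}
c_d(g)x^d = \sum_{i=1}^r c_d(b_i)\,\theta(a_i).
\end{equation}
So the direct sum $\bigoplus_d A\,c_d(g)x^d$ lies in a finitely generated $A$-module. Since $A$ is Noetherian, almost all $c_d(g)$ vanish. Thus $\theta$ maps $P$ into $A[\Gamma]$.

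Each $c_d \colon P \to A$ is surjective, because it is so modulo $\mm$. By \eqref{Eq finite rank}, the image of $\theta$ contains all $x^d$. We obtain a closed immersion $\iota \colon \Spec A[\Gamma] \to L$. The geometric fibres of both sides are integral of dimension $1$, so $\iota$ is an isomorphism on fibres.

If $\Gamma = \N[1/p]$, then no fibre of $L$ is of finite type. By Proposition \ref{Prop field}, all residue fields of $A$ then have characteristic $p$, so $p$ is nilpotent. Hence $G = \Spec A[\Gamma]$ is a split line in either case. Finally, $\iota$ is a ring homomorphism modulo all $\mm^n$, and free $A$-modules are $\mm$-adically separated. So $\iota$ is a ring homomorphism.
\end{proof}

The next proof is the only place where the two topologies need separate arguments.

\begin{Prop}\label{Prop complete}
In the situation of Lemma \ref{Lem algebraisation}, the map $\iota$ is an isomorphism.
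\end{Prop}

\begin{proof}
Let $N = \ker\theta$. Since $A[\Gamma]$ is free, the formation of $N$ commutes with base change. In particular $N \otimes \kappa(s) = 0$ for all $s \in S$.

Suppose $N \neq 0$, and choose an ideal $\mathfrak p$ that is maximal subject to $N/\mathfrak pN \neq 0$. Each $a \notin \mathfrak p$ acts surjectively on $N/\mathfrak pN$, so $\mathfrak p$ is prime. Replacing $A$ by $A/\mathfrak p$, we may assume that $A$ is a domain and that $N$ is a nonzero divisible torsion module. Then $N \otimes_A N = 0$.

Multiplication by $G$ gives a grading $P = \bigoplus_{d \in \Gamma} P_d$, for which $\theta$ is graded. We have $P_0 = A$, as $g(u) = g(0 \cdot u)$ for $g \in P_0$. Choose $y_d \in P_d$ lifting $x^d$, so that $P_d = Ay_d \oplus N_d$. The comultiplication maps $P_d$ into
\[
P_d \otimes P_d = A(y_d \otimes y_d) \oplus (N_d \otimes y_d) \oplus (y_d \otimes N_d).
\]
Evaluation at $1$ kills $N_d$ and sends $y_d$ to $1$. The identities $u \cdot 1 = u = 1 \cdot u$ therefore force
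\begin{equation}\label{Eq derivation}
y_d(uv) = y_d(u)y_d(v), \qquad g(uv) = g(u)y_d(v) + y_d(u)g(v) \quad\text{for } g \in N_d.
\end{equation}
If $A$ has characteristic $p$, then $[p]^*g = py_d^{p-1}g = 0$ for all $g \in N_d$. Since $[p]$ is a covering, this gives $N = 0$, a contradiction.

So $A$ has characteristic $0$, and $G = \Ga$. Put $y = y_1$. The function $y(u+v)$ has total degree $1$, so it lies in $(P_1 \otimes A) \oplus (A \otimes P_1)$, and therefore equals $y(u) + y(v)$. Thus $y \colon L \to \Ga$ is a ring homomorphism that retracts $\iota$. Its kernel is $V = \Spec(A \oplus E)$, where $E = N/yN$. The module $E$ is divisible and torsion. It is nonzero, since otherwise $\iota$ would be an isomorphism.

Because $E \otimes_A E = 0$, we have $V(C) = \Hom_A(E,C)$, and a function on $V \times V$ is determined by its restrictions to the two axes. So addition on $V$ is the usual one, and multiplication on $V$ is zero. The point $\iota(2) = 1 + 1$ acts on the graded piece $E_d$ both by $2^d$ and by $2$. As $E_d$ is divisible and $E_0 = 0$, it follows that $E = E_1$. We have shown that
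\begin{equation}\label{Eq square zero}
L(C) = C \oplus \Hom_A(E,C)
\end{equation}
is the trivial square-zero extension of $C$ by the $C$-module $\Hom_A(E,C)$.

\emph{Case 1: $F$ preserves fpqc coverings.} Then $[2] \colon L \to L$ is an fpqc covering. So the universal point $(0,c)$ of $V$ has a square root $(a,b) \in L(C)$, for some faithfully flat $(A \oplus E)$-algebra $C$. This means $a^2 = 0$ and $c = 2ab$. The ring $C/EC$ is flat over $A$, hence torsion-free, so $b(E) \subseteq EC$. Therefore $EC \subseteq aEC \subseteq a^2EC = 0$. Faithful flatness gives $E = 0$, a contradiction.

\emph{Case 2: $F$ preserves canonical coverings.} For a finitely generated ring $B$, formulas \eqref{Eq points} and \eqref{Eq square zero} give
\[
\OO(F(\Spec B)) = \Sym_{A \otimes B}(E \otimes_\Z \Omega^1_{B/\Z}),
\]
naturally in $B$. Consider the inclusion
\[
B = \Z[s^3,s^2t,st^2,t^3] \subseteq B' = \Z[s,t].
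\]
It is finite, and it splits as a map of $B$-modules. Hence after any base change, $\Spec B' \to \Spec B$ is closed and surjective, and the functions that descend along it are exactly the functions on the target. So it is a canonical covering. It follows that $E \otimes_\Z \Omega^1_B \to E \otimes_\Z \Omega^1_{B'}$ is injective.

Now look at the parts of degree $6$, where $s,t,ds,dt$ have degree $1$. The ring $B$ has four generators of degree $3$ and three relations of degree $6$. So the degree $6$ part of $\Omega^1_B$ has rank at least $4 \cdot 4 - 3 = 13$. That of $\Omega^1_{B'}$ is free of rank $2 \cdot 6 = 12$. Hence $\Omega^1_B$ has a direct summand $\Z$ that maps to zero. Tensoring with $E$ gives $E = 0$, a contradiction.
\end{proof}

\begin{Thm}\label{Thm line}
If $S$ is locally Noetherian, then $L$ is a line.
\end{Thm}

\begin{proof}
Let $s \in S$. There is a flat local map from $\OO_{S,s}$ to a complete Noetherian local ring with algebraically closed residue field \cite[$0_{\mathrm{III}}$, 10.3.1]{EGA}. By Proposition \ref{Prop complete}, $L$ is an fpqc form of a split line $G$ over $\OO_{S,s}$. By Lemma \ref{Lem automorphisms}, the sheaf of isomorphisms $L \cong G$ is a torsor under the trivial group or under $\Z$. It is represented by an \'etale scheme, because fpqc descent is effective for ind-quasi-affine morphisms \cite[Tag 0APK]{Stacks}. So $L$ is split over every strict henselisation of $S$.

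In particular, the type of the geometric fibre ($\Ga$, or $\Gf$ for a given $p$) does not change under generalisation. It is therefore locally constant, and we may assume that it is a constant $G = \Spec \OO_S[\Gamma]$.

Since $L$ need not be of finite presentation, we have to spread out the splittings by hand. Fix a splitting over $\OO_{S,s}^{\mathrm{sh}}$. Its coordinate $x$ extends to a character $z$ of $L$ over a connected affine \'etale neighbourhood $S'$. Over the strict henselisation at any $t \in S'$, this character is a monomial $x^{d(t)}$ in some splitting.

Consider the condition that $d(t) = 1$ if $G = \Ga$, or that $d(t) \in p^\Z$ if $G = \Gf$. It does not depend on the splitting, and it can be checked on the geometric fibre at $t$ or at any generalisation of $t$. It holds at the point over $s$, so it holds on all of $S'$.

If $G = \Gf$, the \'etale sheaf of characters of $L$ has stalks $\N[1/p]$. Hence $z$ has unique compatible $p$-power roots in this sheaf. In both cases we get a morphism $L_{S'} \to G_{S'}$ given by $x^d \mapsto z^d$. It is an isomorphism of ring schemes over every strict henselisation, and therefore over $S'$.
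\end{proof}

\section{Proofs of main theorems}\label{Sec proofs}

\begin{proof}[Proof of Theorem \ref{Thm main}]
By Theorem \ref{Thm line}, the ring scheme $F(\A^1_T)$ is a line. Proposition \ref{Prop reconstruction} then gives $F \cong F_{L,f}$, as well as the statement on isomorphisms. The converse is Proposition \ref{Prop standard}.
\end{proof}

The description \eqref{Eq moduli} follows from Remark \ref{Rmk moduli}.

\begin{proof}[Proofs of Corollaries \ref{Cor Hom} and \ref{Cor lift}]
In Corollary \ref{Cor Hom}, the only line over $S$ is $\Ga$, and it has no nontrivial automorphisms. Moreover, base change preserves both kinds of coverings.

In Corollary \ref{Cor lift}, a morphism $S^L \to \Spec \F_p$ exists if and only if $p = 0$ in $L(S)$, and then it is unique. This excludes $L = \Ga$, which is the only line over $\Z_p$. Over $\Z/p^n$ all \'etale $\Z$-torsors are trivial, so $L \cong \Gf$, and the functor is given by \eqref{Eq Witt}.
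\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm arbitrary}]
Clearly (1) implies (2). If (2) holds, then $L = F(\A^1_T)$ is affine and of finite presentation over $S$ by Proposition \ref{Prop affine}. It is a line of type $\Ga$ by Proposition \ref{Prop fp}. So (1) and the uniqueness statement follow from Proposition \ref{Prop reconstruction} and Lemma \ref{Lem automorphisms}. Note that this argument only uses that $L$ is locally of finite presentation.

Assume (1), and let $Y$ be an exponentiable $T$-scheme. For an $S$-scheme $Z$, we have $Z \times_S Y_S = Z \times_T Y$. It follows that $(X^Y)_S = (X_S)^{Y_S}$ for every $T$-scheme $X$. It also follows that the exponential of an $S$-scheme $X'$ by $Y_S$ exists: it is $(X')^Y \times_{S^Y} S$, formed in $\Sch_T$. This proves (3).

Assume (3), and let $D = \Spec \OO_T[\varepsilon]/(\varepsilon^2)$. It is exponentiable, with $X^D = \Spec_X \Sym \Omega^1_{X/T}$. Hence $FD$ is exponentiable. It is closed in $L$, so it is affine over $S$. We show that it is finite locally free, as in \cite{Niefield}.

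Over an affine open $\Spec A$ of $S$, write $FD = \Spec Q$. The scheme $Z = (\A^1_S)^{FD}$ satisfies $Z(C) = C \otimes_A Q$. For an $A$-module $M$, the fibre of $Z(A \oplus M) \to Z(A)$ over $0$ is $M \otimes_A Q$. It is also $\Hom_A(0^*\Omega^1_{Z/A},M)$. So $- \otimes_A Q$ preserves kernels and products, which means that $Q$ is flat and finitely presented \cite[Tag 059K]{Stacks}.

Now $\A^1_T$ is the fibre over the origin of the map $D^D \to D$ given by evaluation at the origin. Hence $L$ is the corresponding fibre of $(FD)^{FD} \to FD$. Since $FD$ is finite locally free, this fibre is of finite presentation over $S$. As noted above, this implies (1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm measurable}]
If there is no measurable cardinal, apply Corollary \ref{Cor Hom} to $S = T = \Spec \Z$.

Conversely, let $\mathscr U$ be a nonprincipal $\kappa$-complete ultrafilter on a measurable cardinal $\kappa$. Write $B^* = B^\kappa/\mathscr U$ for the ultrapower of a ring $B$. A function from $\kappa$ to a countable set is constant on a member of $\mathscr U$. This has the following consequences.
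\begin{itemize}
\item If $B$ is countable, then $B^* = B$.
\item The map $B^* \otimes_{A^*} C^* \to (B \otimes_A C)^*$ is bijective. It is surjective because the number of terms needed to write a tensor is constant on a member of $\mathscr U$. It is injective because the vanishing of $\sum_{j=1}^n b_j \otimes c_j$ is equivalent to the solvability of one of countably many finite systems of equations, in a list depending only on $n$.
\item If $B \to C$ is faithfully flat, then so is $B^* \to C^*$. Flatness follows in the same way from the equational criterion. A flat map is faithful if and only if each finite sequence generating the unit ideal of $C$ generates that of $B$, and this condition passes to ultrapowers.
\end{itemize}
The first two points give $B[1/b]^* = B^*[1/b]$. So $\Spec B \mapsto \Spec B^*$ glues to an endofunctor $F$ of $\Sch$ that preserves open covers. By the three points, it preserves finite limits and fpqc coverings.

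Let $K$ be a field of cardinality $\kappa$. Given functions $g_\alpha \colon \kappa \to K$ for $\alpha < \kappa$, choose $g(i) \notin \{g_\alpha(i) : \alpha \leq i\}$ for each $i < \kappa$. Then $g$ differs from every $g_\alpha$ in $K^*$. So $K^*$ has cardinality greater than $\kappa$, and $F(\Spec K) \not\cong \Spec K$.
\end{proof}

We end by showing that Theorem \ref{Thm main} needs some hypothesis on $S$.

\begin{Ex}\label{Ex profinite}
Let $A$ be the ring of eventually constant sequences in $\F_p$, so that $S = \Spec A$ has underlying space $\N \cup \{\infty\}$. For an $\F_p$-algebra $B$, consider the $A$-algebra
\[
\Big\{(b,(b_n)) \in B \times \prod_{n \in \N} B_\perf \ :\ b_n \text{ is the image of } b \text{ for all large } n\Big\}.
\]
Its stalk at $n \in \N$ is $B_\perf$, and its stalk at $\infty$ is $B$. Checking on stalks, we see that this construction preserves colimits, localisations, and faithfully flat maps. It glues to a geometric functor $\Sch_{\F_p} \to \Sch_S$ satisfying $(*)$. The associated ring scheme has fibre $\Gf$ at every $n \in \N$ and fibre $\Ga$ at $\infty$, so it is not a line.
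\end{Ex}

In this example the ring scheme is still split over each local ring of $S$. We do not know whether anything worse can happen.

\begin{Question}
Let $F$ be a geometric functor satisfying $(*)$, and assume that $S$ is the spectrum of a strictly henselian local ring, not necessarily Noetherian. Is $F(\A^1_T)$ a split line?
\end{Question}

\end{document}
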